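# A short proof of the central limit theorem for diffusivity estimation in semilinear SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmeyer, Cialenco and Pasemann proved that the augmented maximum likelihood estimator of the diffusivity of a semilinear SPDE, computed from local measurements, is consistent and asymptotically normal. We give a short, self-contained proof of their theorem in full generality. A factorisation of the kernel replaces their analysis of heat semigroups and fractional Laplacians on growing domains by one scalar inequality and the Weierstrass approximation theorem. The proof also shows that the rate and the confidence intervals need no scaling assumption on the noise.

## 1. The theorem

Let $\Lambda\subset\mathbb R^d$ be a bounded open set with smooth boundary. Let $A=-\Delta$ on $L^2(\Lambda)$ with Dirichlet boundary conditions, and let $A_0=-\Delta$ on $L^2(\mathbb R^d)$. All norms are $L^2$ norms or operator norms, and all limits are taken as $\delta\to0$.

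Fix $\vartheta,T>0$ and a cylindrical Brownian motion $W$ on $L^2(\Lambda)$. As in [1], let $X$ be a mild and weak solution of
$$dX(t)=\vartheta\Delta X(t)\,dt+F(t,X(t))\,dt+B\,dW(t),\qquad 0\le t\le T,\qquad X(0)=X_0 .$$

Fix $x_0\in\Lambda$, put $\Lambda_\delta=\delta^{-1}(\Lambda-x_0)$, and define $J_\delta:L^2(\mathbb R^d)\to L^2(\Lambda)$ by
$$(J_\delta z)(x)=\delta^{-d/2}z\big((x-x_0)/\delta\big),\qquad x\in\Lambda .$$
For a compactly supported kernel $K\in H^2(\mathbb R^d)$, put $K_\delta=J_\delta K$ and
$$X_\delta(t)=\langle X(t),K_\delta\rangle,\qquad X^\Delta_\delta(t)=\langle X(t),\Delta K_\delta\rangle,\qquad F_\delta(t)=\langle F(t,X(t)),K_\delta\rangle .$$
The weak formulation of the equation gives
$$dX_\delta=\vartheta X_\delta^\Delta\,dt+F_\delta\,dt+\langle B^*K_\delta,dW\rangle. \tag{1}$$
The contribution of the stochastic convolution to $X^\Delta_\delta$ is the centred Gaussian process
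$$\bar X^\Delta_\delta(t)=\int_0^t\big\langle B^*e^{-\vartheta(t-r)A}\Delta K_\delta,\,dW(r)\big\rangle. \tag{2}$$
The augmented maximum likelihood estimator, introduced in [2], is
$$\hat\vartheta_\delta=\frac{\int_0^T X^\Delta_\delta\,dX_\delta}{\int_0^T (X_\delta^\Delta)^2\,dt}.$$
We set it to $0$ if the denominator vanishes.

The hypotheses of [1] are as follows. We have split their Assumption B into two parts.

**(B1)** For some $\gamma\ge0$ with $\gamma>d/4-1/2$, the operator $B$ is an isomorphism from $L^2(\Lambda)$ onto $D(A^\gamma)$. Equivalently, $A^\gamma B$ is bounded and invertible on $L^2(\Lambda)$.

**(B2)** There are bounded operators $B_\delta$ on $L^2(\mathbb R^d)$, $0\le\delta\le1$, such that $B^*A^\gamma J_\delta z=J_\delta B_\delta^*z$ for $\delta>0$ and $z\in C_c^\infty(\Lambda_\delta)$, and $B^*_\delta z\to B_0^*z$ for all $z\in L^2(\mathbb R^d)$.

**(K)** With $m=\lceil\gamma\rceil$, we have $K=(-\Delta)^m\tilde K$, where $\tilde K\in H^{2m+2}(\mathbb R^d)$ has compact support contained in $\Lambda_\delta$ for all $\delta\le 1$.

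**(ND)** With $g=A_0^{-\gamma}K=A_0^{m-\gamma}\tilde K$, the following two numbers are positive:
$$\sigma=\|B_0^*g\|,\qquad \Psi=\int_0^\infty\|B_0^*e^{-sA_0}A_0g\|^2\,ds .$$

**(F)** For some $\nu>0$,
$$\int_0^T(X^\Delta_\delta-\bar X^\Delta_\delta)^2\,dt=o_{\mathbb P}(\delta^{4\gamma-2}),\qquad \int_0^TF_\delta^2\,dt=O_{\mathbb P}(\delta^{2\nu+4\gamma-2}).$$

**Theorem 1** (Altmeyer–Cialenco–Pasemann [1, Theorem 4]). *Assume (B1), (B2), (K), (ND) and (F).*

*(i) We have $\hat\vartheta_\delta=\vartheta+O_{\mathbb P}(\delta^{\nu\wedge1})$. In particular, $\hat\vartheta_\delta$ is consistent.*

*(ii) If $\nu>1$, then $\delta^{-1}(\hat\vartheta_\delta-\vartheta)\xrightarrow{d}\mathcal N(0,\vartheta\Sigma)$, where $\Sigma=\sigma^2/(T\Psi)$.*

This is the main result of [1]. That paper also proves a minimax lower bound and verifies (F) for particular equations. Those are separate results, and we do not treat them.

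## 2. Previous work and what is new

### Previous proofs

The difficulty in Theorem 1 is the law of large numbers for $\int_0^T(\bar X_\delta^\Delta)^2dt$. The noise operator smooths by a possibly fractional order $\gamma$, and it need not commute with $A$.

The proof in [1] rests on nine auxiliary statements. It rescales the semigroup and the fractional Laplacian to the domains $\Lambda_\delta$. It imports the convergence of the rescaled semigroups from Altmeyer and Reiß [2, Proposition 3.5], where it is proved by the Feynman–Kac formula. It passes to fractional powers through singular integral representations, and then estimates the mean and the variance by separate arguments.

The simplest earlier proof that we know of is due to Altmeyer, Bretschneider, Janák and Reiß [3]. It treats the special case where $B$ is a multiple of the identity, so neither fractional powers nor noncommutativity arise. The authors note that it works for general domains and boundary conditions. The later parabolic results [4, 5, 6] concern additive or multiplicative space-time white noise. We know of no proof of the full Theorem 1 that avoids the machinery of [1].

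### What is new

The proof below starts from a factorisation of the kernel, formula (4). It writes both noise coefficients, in (1) and in (2), in the form
$$G\,f(\delta^2A)\,J_\delta v .$$
Here $G$ is a fixed bounded operator, $v$ is a fixed vector, and $f$ is an explicit *bounded continuous* function that does not depend on $\delta$. Uniform estimates then become scalar inequalities for $f$, and all limits follow by polynomial approximation of $f$. Fractional $\gamma$ and noncommuting $B$ need no additional argument. We never introduce a Laplacian on $\Lambda_\delta$ or a negative power of $A$.

The same proof gives the following strengthening. Let
$$\mathcal I_\delta=\|B^*K_\delta\|^{-2}\int_0^T(X_\delta^\Delta)^2dt$$
be the observed Fisher information.

**Theorem 2.**

*(a) Assume only (B1), (K), (F) and $K\neq0$. Then Theorem 1(i) holds. If $\nu>1$, then*
$$\mathcal I_\delta^{1/2}(\hat\vartheta_\delta-\vartheta)\xrightarrow{d}\mathcal N(0,1).$$
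*If (B2) also holds, then (ND) is automatic.*

*(b) Theorem 1 remains true when $\Lambda$ is any open set containing $x_0$, and $A$ is any nonnegative self-adjoint operator on $L^2(\Lambda)$ that extends $-\Delta$ on $C_c^\infty(V)$ for some open $V$ with $x_0\in V\subset\Lambda$. Moreover, (B1) may be weakened to the boundedness of $B$ and $A^\gamma B$ for some $\gamma\ge0$. The solution need not be function-valued: it suffices that $X_\delta$, $X_\delta^\Delta$ and $F_\delta$ are progressively measurable real processes satisfying (1), the last two with paths in $L^2(0,T)$.*

### Ideas taken from elsewhere

Splitting off the stochastic convolution follows [9, 1]. The error decomposition, the Gaussian fourth-moment identity and the use of the martingale central limit theorem follow [2, 1].

The Lemma below is a form of the classical argument for strong resolvent convergence [10, Theorems VIII.20 and VIII.25]. Ziebell [7] and Tiepner and Ziebell [8] used strong resolvent convergence for local measurements of hyperbolic equations driven by white noise.

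We prove both the Lemma and the martingale limit theorem. Beyond these we use only textbook facts, chiefly the spectral theorem, the Weierstrass theorem and basic Itô calculus.

## 3. Proof of Theorem 1

### Step 1. Factorisation

If $z\in H^2(\mathbb R^d)$ has compact support and $\delta$ is small, then $J_\delta z$ has compact support in $\Lambda$. Hence $J_\delta z\in D(A)$ and
$$\delta^2A\,J_\delta z=J_\delta A_0z. \tag{3}$$

Put $v=(1+A_0)^{m+1}\tilde K\in L^2(\mathbb R^d)$. For $\lambda,s\ge0$, with the convention $0^0=1$, define
$$\psi(\lambda)=\frac{\lambda^{m-\gamma}}{(1+\lambda)^{m+1}},\qquad \varphi_s(\lambda)=\lambda e^{-s\lambda}\psi(\lambda).$$
Iterating (3) gives $J_\delta v=(1+\delta^2A)^{m+1}J_\delta\tilde K$ and $K_\delta=(\delta^2A)^mJ_\delta\tilde K$. Therefore
$$K_\delta=\delta^{2\gamma}A^\gamma\,\psi(\delta^2A)J_\delta v. \tag{4}$$

The bounded operator $G=(A^\gamma B)^*$ equals $B^*A^\gamma$ on $D(A^\gamma)$. So (4) yields
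$$B^*K_\delta=\delta^{2\gamma}\,G\psi(\delta^2A)J_\delta v,\qquad B^*e^{-s\delta^2A}\Delta K_\delta=-\delta^{2\gamma-2}\,h_\delta(s), \tag{5}$$
where $h_\delta(s)=G\varphi_s(\delta^2A)J_\delta v$.

Since $0\le m-\gamma\le m$, we have $0\le\psi(\lambda)\le(1+\lambda)^{-1}$. Also $(1+s)\lambda e^{-s\lambda}\le\lambda+1$. Hence $0\le\varphi_s\le(1+s)^{-1}$, and the spectral theorem gives
$$\|h_\delta(s)\|\le\frac{C}{1+s},\qquad C=\|G\|\,\|v\|. \tag{6}$$

### Step 2. The two constants

Let $P_\delta$ be uniformly bounded operators on $L^2(\Lambda)$, and let $P$ be a bounded operator on $L^2(\mathbb R^d)$. Write $P_\delta\rightsquigarrow P$ if
$$\|P_\delta J_\delta z-J_\delta Pz\|\to0\qquad\text{for all }z\in L^2(\mathbb R^d).$$
Since $\|J_\delta\|\le1$, it suffices to check this on a dense set of $z$. Since $\|J_\delta z\|=\|z\|_{L^2(\Lambda_\delta)}\to\|z\|$, it implies $\|P_\delta J_\delta z\|\to\|Pz\|$. The relation is preserved by linear combinations. It is also preserved by products, because
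$$P_\delta P'_\delta J_\delta-J_\delta PP'=P_\delta(P'_\delta J_\delta-J_\delta P')+(P_\delta J_\delta-J_\delta P)P'.$$

**Lemma.** *If $f:[0,\infty)\to\mathbb R$ is continuous and has a finite limit at infinity, then $f(\delta^2A)\rightsquigarrow f(A_0)$.*

*Proof.* First take $f(\lambda)=(1+\lambda)^{-1}$. The functions $z=(1+A_0)u$ with $u\in C_c^\infty(\mathbb R^d)$ are dense in $L^2(\mathbb R^d)$, because $C_c^\infty(\mathbb R^d)$ is dense in $H^2(\mathbb R^d)$. For such $z$ and small $\delta$, (3) gives the exact identity
$$(1+\delta^2A)^{-1}J_\delta z=J_\delta u=J_\delta(1+A_0)^{-1}z .$$
So the claim holds for $(1+\lambda)^{-1}$, and hence for every polynomial $p$ in $(1+\lambda)^{-1}$.

By the Weierstrass theorem on $[0,1]$, a general $f$ is a uniform limit of such functions $p$. By the spectral theorem, replacing $f$ by $p$ changes $f(\delta^2A)J_\delta z-J_\delta f(A_0)z$ by at most $2\|f-p\|_\infty\|z\|$ in norm, uniformly in $\delta$. The claim follows. ∎

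For $z\in C_c^\infty(\mathbb R^d)$ and small $\delta$, (B2) gives $GJ_\delta z=J_\delta B_\delta^*z$. So $G\rightsquigarrow B_0^*$, and by the Lemma $Gf(\delta^2A)\rightsquigarrow B_0^*f(A_0)$.

Apply this to the vector $v$, with $f=\psi$ and with $f=\varphi_s$. Since $\psi(A_0)v=g$ and $\varphi_s(A_0)v=e^{-sA_0}A_0g$, we obtain
$$\sigma_\delta:=\delta^{-2\gamma}\|B^*K_\delta\|\to\sigma,\qquad \Psi_\delta:=\int_0^\infty\|h_\delta(s)\|^2ds\to\Psi<\infty. \tag{7}$$
The second limit uses dominated convergence, with the bound (6).

### Step 3. The law of large numbers

Put $\bar Y_\delta=\delta^{1-2\gamma}\bar X^\Delta_\delta$ and $N=\vartheta/\delta^2$, so that $N\to\infty$. By (2) and (5),
$$\bar Y_\delta(t)=-\delta^{-1}\int_0^t\big\langle h_\delta(N(t-r)),dW(r)\big\rangle .$$
By the Itô isometry, its covariance for $t\le t'$ is
$$c_\delta(t,t')=\frac1\vartheta\int_0^{Nt}\big\langle h_\delta(s),\,h_\delta(s+N(t'-t))\big\rangle\,ds .$$
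By (6),
$$|c_\delta(t,t')|\le\frac{C^2}{\vartheta}\int_0^\infty\frac{ds}{(1+s)(1+s+N|t-t'|)}. \tag{8}$$
Thus $|c_\delta|\le C^2/\vartheta$, and $c_\delta(t,t')\to0$ for $t\ne t'$. On the diagonal, (6) gives $|\vartheta c_\delta(t,t)-\Psi_\delta|\le C^2/(1+Nt)$. So $c_\delta(t,t)\to\Psi/\vartheta$ for $t>0$.

Centred jointly Gaussian variables satisfy $\operatorname{Cov}(\xi^2,\eta^2)=2\operatorname{Cov}(\xi,\eta)^2$. By bounded convergence,
$$\mathbb E\int_0^T\bar Y_\delta^2\,dt=\int_0^Tc_\delta(t,t)\,dt\to q:=\frac{T\Psi}{\vartheta},\qquad \operatorname{Var}\int_0^T\bar Y_\delta^2\,dt=2\iint_{[0,T]^2}c_\delta^2\to0 .$$

Now put $Y_\delta=\delta^{1-2\gamma}X_\delta^\Delta$. The first part of (F) says that $\|Y_\delta-\bar Y_\delta\|_{L^2(0,T)}\to0$ in probability. By Chebyshev's inequality and the triangle inequality,
$$Q_\delta:=\int_0^TY_\delta^2\,dt\xrightarrow{\mathbb P}q>0. \tag{9}$$

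### Step 4. The estimator

Define
$$M_\delta(t)=\int_0^tY_\delta\,\langle\delta^{-2\gamma}B^*K_\delta,dW\rangle,\qquad R_\delta=\delta^{1-2\gamma}\int_0^TY_\delta F_\delta\,dt .$$
The event $\{Q_\delta>0\}$ has probability tending to one. On this event, (1) gives
$$\hat\vartheta_\delta-\vartheta=\frac{\delta M_\delta(T)+R_\delta}{Q_\delta}. \tag{10}$$
By Cauchy–Schwarz, (9) and the second part of (F), we have $R_\delta=O_{\mathbb P}(\delta^\nu)$.

By (7) and (9), the continuous local martingale $M_\delta$ has quadratic variation
$$[M_\delta]_T=\sigma_\delta^2Q_\delta\xrightarrow{\mathbb P}a:=\sigma^2q .$$
This implies $M_\delta(T)\xrightarrow{d}\mathcal N(0,a)$, by the following standard argument. Let $\tau=T\wedge\inf\{t:[M_\delta]_t\ge a+1\}$, so that $\mathbb P(\tau<T)\to0$. For $u\in\mathbb R$, the local martingale $\exp(iuM_\delta+\tfrac12u^2[M_\delta])$ stopped at $\tau$ is bounded, and so has mean $1$. Hence, by bounded convergence,
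$$\big|e^{u^2a/2}\,\mathbb Ee^{iuM_\delta(\tau)}-1\big|\le\mathbb E\big|e^{u^2a/2}-e^{u^2[M_\delta]_\tau/2}\big|\to0 .$$
Thus $\mathbb Ee^{iuM_\delta(T)}\to e^{-u^2a/2}$, as claimed.

Now (10) gives $\hat\vartheta_\delta-\vartheta=O_{\mathbb P}(\delta)+O_{\mathbb P}(\delta^\nu)$, which is (i). If $\nu>1$, then $R_\delta/\delta\to0$ in probability, and Slutsky's lemma gives
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)\xrightarrow{d}\mathcal N\Big(0,\frac{\sigma^2}{q}\Big)=\mathcal N\Big(0,\frac{\vartheta\sigma^2}{T\Psi}\Big).$$
This is (ii), and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

**(a)** Step 1 and the Lemma use neither (B2) nor (ND). Step 1 gives $\sigma_\delta\le C$ and $\Psi_\delta\le C^2$.

By (B1), there is $\kappa>0$ with $\|Gz\|\ge\kappa\|z\|$ for all $z\in L^2(\Lambda)$. Since $K\ne0$, we have $v\neq0$. The Fourier multipliers $\psi(A_0)$ and $\varphi_s(A_0)$ are injective, because their symbols are positive away from the origin. The Lemma and Fatou's lemma therefore give
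$$\liminf\sigma_\delta\ge\kappa\|\psi(A_0)v\|>0,\qquad \liminf\Psi_\delta\ge\kappa^2\int_0^\infty\|\varphi_s(A_0)v\|^2ds>0 .$$
If (B2) holds, these bounds and (7) prove (ND).

In general, every sequence $\delta_n\to0$ has a subsequence along which $\sigma_\delta$ and $\Psi_\delta$ converge to finite positive limits. Steps 3 and 4 use (B2) and (ND) only through the existence of such limits. Along the subsequence, therefore, $\delta^{-(\nu\wedge1)}(\hat\vartheta_\delta-\vartheta)$ is tight. Moreover $\mathcal I_\delta=Q_\delta/(\delta\sigma_\delta)^2$, so for $\nu>1$ formula (10) gives
$$\mathcal I_\delta^{1/2}(\hat\vartheta_\delta-\vartheta)=\frac{M_\delta(T)+R_\delta/\delta}{\sigma_\delta Q_\delta^{1/2}}\xrightarrow{d}\mathcal N(0,1).$$
Since the sequence $\delta_n$ was arbitrary, both conclusions hold as $\delta\to0$.

**(b)** Section 3 uses only three properties of $A$: it is self-adjoint, it is nonnegative, and it satisfies (3). The last holds in the present setting too. Indeed, for small $\delta$ the function $J_\delta z$ is an $H^2$-limit of functions in $C_c^\infty(V)$, and $A$ is closed.

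Of (B1), Section 3 uses only that $\gamma\ge0$ and that $B$ and $A^\gamma B$ are bounded. The solution enters only through (1) and (F), and the scalar Wiener integral (2) is defined for every bounded $B$. ∎

**Example.** Let $B=A^{-\gamma}M_b$, where $M_b$ is multiplication by a measurable function $b$ lying between two positive constants. Under (K) and (F), with $K\ne0$ and $\nu>1$, Theorem 2(a) shows that the confidence intervals of [1, Corollary 5] are valid with no continuity of $b$ at $x_0$.

This case lies outside Theorem 1. For $b(x)=2+\sin\log|x-x_0|$, the rescaled coefficient $b(x_0+\delta y)$ equals $2+(-1)^n\sin\log|y|$ at $\delta=e^{-n\pi}$. So (B2) fails.

## 5. Comparison with the original proof

The table lists the nine auxiliary statements on which the proof in [1] depends, numbered as in its arXiv version.

| Ingredient in [1] | Replacement here |
|---|---|
| Lemmas 15 and 16: rescaling of the semigroup and of fractional powers | The chain rule (3), used only for integer powers |
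| Proposition 17(i): uniform analytic semigroup bounds | The scalar inequality $\varphi_s\le(1+s)^{-1}$ |
| Proposition 17(ii), resting on [2, Proposition 3.5], and Lemmas 18 and 20: limits of semigroups and fractional powers | The Lemma |
| Lemmas 21 and 22, Propositions 23 and 3: covariance estimates, mean, variance and remainders | One pointwise covariance limit (Step 3) and Cauchy–Schwarz |

Several of these statements are formulated in $L^p$ in [1], where they also serve to verify (F) in examples. The comparison concerns only their role in Theorem 1.

The shorter argument also recovers the quantitative variance bound of [1]. The integral in (8) equals $w^{-1}\log(1+w)$ with $w=N|t-t'|$, and this function is square integrable on $(0,\infty)$. Hence $\operatorname{Var}\int_0^T\bar Y_\delta^2\,dt=O(\delta^2)$, which is [1, Proposition 23(ii)].
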